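# The minimal diameter of double-loop networks

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The double-loop network $G(N;s)$ is the digraph on $\mathbb Z/N\mathbb Z$ with arcs $v\to v+1$ and $v\to v+s$. Its diameter is the least $K$ such that every residue modulo $N$ has the form
$$
i+sj,\qquad i\ge0,\quad j\ge0,\quad i+j\le K .
$$
If the orientation of the arcs is ignored, the conditions on $i,j$ become $|i|+|j|\le K$. Let $\vec d(N)$ and $d(N)$ be the minima over $s$ of the directed and the undirected diameter. The problem of finding them goes back to Wong and Coppersmith [WC]. It is surveyed in [BCH] and [Hw].

Let $k(N)$ be the least $k\ge 0$ with $2k^2+2k+1\ge N$. Counting the pairs $(i,j)$ gives $d(N)\ge k(N)$. Many infinite families of $N$ with $d(N)=k(N)$ or $d(N)=k(N)+1$ are known (see [DHLX], [Tz], [CMX]). Tzvieli conjectured, with the support of an extensive computer search, that nothing else occurs (see [Tz], [BCH]):
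$$
d(N)\le k(N)+1\qquad\text{for all }N. \tag{1}
$$

**Remark 1.** The numbers $ik+j(k+1)$ with $|i|+|j|\le k$ fill the interval $[-k^2-k,k^2+k]$ (cf. [BW]). Hence $d(N)\le k$ whenever $k\ge k(N)$ and $(k,N)=1$. By Lemma 1 below, $d(N)=k(N)+O(\log^2N)$.

In the directed case the following is known.

**Theorem 1** ([WC], Rödseth [Rö]). *For $N\ge1200$,*
$$
\sqrt{3N}-2\le\vec d(N)\le\sqrt{3N}+(3N)^{1/4}+\tfrac52 .
$$

The exponent $1/4$ was first obtained by Hwang and Xu [HX] and, to our knowledge, has not been lowered since. Coppersmith showed that $\vec d(N)-\sqrt{3N}\gg(\log N)^{1/4}$ for infinitely many $N$ (see [BCH], [Hw]).

Our first result shows that (1) is false, and remains false if $1$ is replaced by any constant.

**Theorem 2.** *Let $J$ be a positive integer and $\kappa=(12J+19)^2$. For all sufficiently large $X$,*
$$
\#\{N\le X:\ d(N)>k(N)+J\}\gg_J \frac{X}{(\log X)^{\kappa}} .
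$$

For directed networks we improve both exponents.

**Theorem 3.** *For every $\varepsilon>0$,*
$$
\vec d(N)=\sqrt{3N}+O_\varepsilon\big(N^{2/9+\varepsilon}\big).
$$

**Theorem 4.** *There is $c>0$ such that $\vec d(N)>\sqrt{3N}+c(\log N)^{1/2}$ for infinitely many $N$.*

We do not determine the maximal order of $d(N)-k(N)$ or of $\vec d(N)-\sqrt{3N}$. The constant in Theorem 3 is ineffective.

All three proofs start from an equation $lh-xy=\text{const}$ for a basis of the lattice of the network. For Theorem 2 we average the number of its solutions over a sifted set of $N$ divisible by a large modulus. For Theorem 3 we turn it into a question about closed geodesics passing near a fixed point, and then follow Young [Y] and Humphries [Hu, Theorem 1.24]. Their method was applied to ternary forms with one small variable by Humphries and Radziwiłł [HR] and by Baier [B]. We need it uniformly in the level, and for this we use the cubic moment of Andersen and Wu [AW]. Theorem 4 adapts Richards' construction [Ri] of large gaps between sums of two squares.

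## 2. Auxiliary statements and notation

The letter $p$ denotes a prime. We write $\tau$ and $\sigma$ for the number and the sum of divisors, and $\psi(q)=\prod_{p\mid q}(p+1)$ for squarefree $q$. Implied constants may depend on $\varepsilon$.

**Lemma 1.** *For $n\ge2$, the gaps between consecutive integers coprime to $n$ are $O(\log^2n)$.*

*Proof.* See Iwaniec [I1]. ∎

**Lemma 2.** *For every $\kappa\ge2$ there are $\theta\in(0,1/3)$ and $Y_0$ with the following property. Take an arithmetic progression of $Y\ge Y_0$ integers, and a set $\mathcal P$ of primes less than $Y^{3\theta}$ that do not divide its difference. For each $p\in\mathcal P$ remove $\omega(p)\le\min(\kappa,p-1)$ residue classes modulo $p$. Then the number of remaining terms lies between $\frac12YV$ and $2YV$, where $V=\prod_{p\in\mathcal P}(1-\omega(p)/p)$.*

*Proof.* This is the fundamental lemma of the sieve; see [HaR, Theorem 2.5]. ∎

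To a form $Q=[a,b,c]=aX^2+bXY+cY^2$ of discriminant $R>0$ we attach the geodesic $S_Q=\{z:\ a|z|^2+b\operatorname{Re}z+c=0\}$ in the upper half-plane $\mathbb H$. The hyperbolic distance to it is given by
$$
\sinh\operatorname{dist}(z,S_Q)=\frac{\big|a|z|^2+b\operatorname{Re}z+c\big|}{\sqrt R\,\operatorname{Im}z}. \tag{2}
$$

In the rest of this section and in §6, $\Delta>1$ is an odd fundamental discriminant and $\chi$ is its character. The number $q$ is squarefree and coprime to $\Delta$, and $r^2\equiv\Delta\pmod{4q}$. Thus all primes dividing $q$ split in $\mathbb Q(\sqrt\Delta)$. Put
$$
\mathcal Q_q=\{[a,b,c]:\ b^2-4ac=\Delta,\ \ q\mid a,\ \ b\equiv r\ (\mathrm{mod}\ 2q)\}.
$$
For a function $F$ on $\Gamma_0(q)\backslash\mathbb H$ let
$$
\mathcal W_q(F)=\sum_{Q\in\mathcal Q_q/\Gamma_0(q)}\ \int_{\Gamma_Q\backslash S_Q}F\,ds,
$$
where $\Gamma_Q$ is the stabilizer of $Q$ and $ds$ is hyperbolic length.

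**Lemma 3.** (a) *The total length $\mathcal L=\mathcal W_q(1)$ does not depend on $q$, and $\mathcal L\gg\Delta^{1/2-\varepsilon}$.*

(b) *If $q'e\mid q$ and $F$ is $\Gamma_0(q')$-invariant, then $\mathcal W_q(F(e\,\cdot))=\mathcal W_{q'}(F)$.*

*Proof.* The set $\mathcal Q_q/\Gamma_0(q)$ is in natural bijection with the narrow class group. The map $z\mapsto ez$ sends $[a,b,c]$ to $[a/e,b,ce]$, which is multiplication by a fixed class. See [GKZ, §I.1] and [HN, §2]. The lower bound follows from the class number formula and Siegel's theorem. ∎

A *newform* means a Hecke–Maass cuspidal newform $\phi$ of weight zero and trivial character, with Laplace eigenvalue $\frac14+t_\phi^2$. It is normalized to have norm $1$ at its own level with respect to $y^{-2}dx\,dy$. By $E(z,s)$ we denote the Eisenstein series of level one.

**Lemma 4.** *For a newform $\phi$ of level $q$ and for real $t$,*
$$
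|\mathcal W_q(\phi)|^2\ll\frac{\Delta^{1/2}}{q^{1-\varepsilon}(1+|t_\phi|)}\,
\frac{|L(\frac12,\phi)L(\frac12,\phi\otimes\chi)|}{L(1,\operatorname{ad}\phi)},
$$
$$
|\mathcal W_1(E(\cdot,\tfrac12+it))|^2\ll\frac{\Delta^{1/2}}{1+|t|}
\left|\frac{\zeta(\frac12+it)L(\frac12+it,\chi)}{\zeta(1+2it)}\right|^2 .
$$

*Proof.* These are the formulas of Waldspurger and Hecke, with the gamma factors estimated by Stirling's formula. For the explicit form of the first see Popa [P, §§5–6] and Martin and Whitehouse [MW]; for the second see [DIT]. For odd $\phi$ the period is zero, since $\mathcal Q_q$ is preserved by $[a,b,c]\mapsto[-a,b,-c]$. ∎

**Lemma 5.** *Let $T\ge1$, and let $\phi$ run over the newforms of level $q$ with $|t_\phi|\le T$. Then*

(a) $\sum_\phi|L(\frac12,\phi\otimes\chi)|^3\ll(q\Delta T^2)^{1+\varepsilon}$;

(b) $\sum_\phi\big(1+|L(\frac12,\phi)|^2\big)\ll(qT^2)^{1+\varepsilon}$;

(c) $L(1,\operatorname{ad}\phi)\gg(qT)^{-\varepsilon}$, *and the Hecke eigenvalues satisfy* $|\lambda_\phi(p)|\le p^{7/64}+p^{-7/64}$;

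(d) $L(\frac12+it,\chi)\ll(\Delta(1+|t|))^{1/6+\varepsilon}$ *for real $t$.*

*Proof.* For (a) see [AW, Theorem 4.1]. Part (b) follows from the spectral large sieve [DI]. For (c) see [HL] and [KS], and for (d) see [Y]. ∎

## 3. On the lattice of a network

The lattice of $G(N;s)$ is $\Lambda=\{(i,j):\ i+sj\equiv0\pmod N\}$. A sublattice of index $N$ in $\mathbb Z^2$ has this form if and only if it contains a vector with second coordinate $1$.

### 3.1. The undirected case

Fix $J$ and put $C=6J+9$, so that $\kappa=(2C+1)^2$. We consider the numbers
$$
N=8m^2+m-B,\qquad 0\le B\le m/2. \tag{3}
$$
They satisfy $k(N)=2m$, and different pairs $(m,B)$ give different $N$. For integers $|a|,|b|\le C$ put
$$
M_{a,b}=(4m+a)(4m+b)-2N=(4a+4b-2)m+ab+2B. \tag{4}
$$
Since $|4a+4b-2|\ge2$, we have $0<|M_{a,b}|\ll_J m$ for large $m$.

**Lemma 6.** *Let $m$ be large in terms of $J$, and let $d(N)\le k(N)+J$. Then there are $|a|,|b|\le C$ and a positive or negative divisor $x$ of $M_{a,b}$ such that $|x|\le|M_{a,b}|^{1/2}$ and*
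$$
\text{no odd prime }p\mid N\text{ satisfies }\ x\equiv4m+b\not\equiv0\pmod p. \tag{5}
$$

*Proof.* Let $\Lambda$ be the lattice of a network of undirected diameter at most $2m+J$. Every point of $\mathbb R^2$ is within $\ell^1$-distance $2m+J+1$ of $\Lambda$. Let $\Lambda'$ be the image of $\Lambda$ under $(i,j)\mapsto(i+j,i-j)$; it has determinant $2N$. Then
$$
S+\Lambda'=\mathbb R^2,\qquad\text{where } S=[0,L)^2,\quad L=4m+2J+3 .
$$

Let $\lambda\in\Lambda'$ be nonzero. The set $S\setminus(S+\lambda)$ still meets every coset of $\Lambda'$: take a point of the coset in $S$ and subtract $\lambda$ for as long as the result stays in $S$. So this set has area at least $2N$. If $|\lambda_1|,|\lambda_2|\le L$, we obtain
$$
(L-|\lambda_1|)(L-|\lambda_2|)\le L^2-2N\le L^2-16m^2\le2(2J+3)L. \tag{6}
$$

The point $(L,L/2)$ lies in $S+(l,y)$ for some $(l,y)\in\Lambda'$. Here $0<l\le L$ and $|y|\le L/2$, so (6) gives $L-l\le4(2J+3)$. Hence $l=4m+a$ with $|a|\le C$. In the same way the point $(L/2,L)$ gives a vector $(x,h)\in\Lambda'$ with $|x|\le L/2$ and $h=4m+b$, $|b|\le C$.

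The number $lh-xy$ is a multiple of $2N=L^2+O_J(L)$. It lies between $\frac34L^2-O_J(L)$ and $\frac54L^2$, so it equals $2N$. Therefore the two vectors form a basis of $\Lambda'$, and $xy=M_{a,b}$.

The coordinates of the image of $(-s,1)$ differ by $2$. Consequently no odd prime divides both $l-y$ and $h-x$. This property and the equation $xy=M_{a,b}$ are preserved by the exchange $(l,y,a)\leftrightarrow(h,x,b)$, so we may assume $|x|\le|y|$. If an odd $p\mid N$ satisfied $x\equiv h\not\equiv0\pmod p$, then $xy\equiv lh$ would give $y\equiv l\pmod p$, which is impossible. ∎

### 3.2. The directed case

**Lemma 7.** (a) *For every $G(N;s)$ there are integers $0\le x<l$ and $0\le y<h$ such that $N=lh-xy$ and the directed diameter equals $l+h-\min(x,y)-2$.*

(b) *If $\Lambda$ contains $(l,-y)$ and $(-x,h)$, where $0\le x,y<\min(l,h)$, then the directed diameter is at most $l+h-\min(x,y)-2$.*

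*Proof.* Part (a) is the L-shaped distance diagram of [WC]. For (b), choose in a given coset a point $(i,j)$ with $i,j\ge0$ and $i+j$ minimal. Subtracting any of $(l,-y)$, $(-x,h)$, $(l-x,h-y)$ decreases $i+j$. Hence $i<l$ and $j<h$, and also $i<l-x$ or $j<h-y$. ∎

Put
$$
\nu=\begin{cases}1,&3\mid N,\\ 3,&3\nmid N,\end{cases}\qquad
n=\frac{\nu^2N}{3},\qquad \rho=-\frac12+\frac{i}{2\sqrt3}. \tag{7}
$$

**Lemma 8.** *Let $N$ be large, let $Z$ be an integer with $2\sqrt n<Z\le2\sqrt n+N^{1/4}$, and let $R=Z^2-4n$. Suppose that an integral form $Q=[a,b,c]$ of discriminant $R$ satisfies*
$$
\gcd\Big(a,\frac{Z-b}2\Big)=\nu,\qquad\operatorname{dist}(\rho,S_Q)\le\eta\le1 .
$$
*Then $\vec d(N)\le\dfrac{3Z}{2\nu}+O(\eta\sqrt R)$.*

*Proof.* The numbers
$$
\alpha=\frac a\nu,\qquad\beta=\frac{Z-b}{2\nu},\qquad\gamma=\frac{3c}\nu,\qquad A=\frac{3(Z+b)}{2\nu}
$$
are integers, and $(\alpha,\beta)=1$. The vectors $w_1=(A-\alpha,-\alpha)$ and $w_2=(\beta+\gamma,\beta)$ have determinant
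$$
A\beta+\alpha\gamma=\frac3{\nu^2}\Big(\frac{Z^2-b^2}4+ac\Big)=\frac{3n}{\nu^2}=N .
$$
Their second coordinates are coprime, so they span the lattice of some $G(N;s)$. Write $w_1-w_2=(l,-y)$ and $2w_2-w_1=(-x,h)$, that is,
$$
l=A-\beta-\alpha-\gamma,\qquad h=2\beta+\alpha,\qquad x=A-2\beta-\alpha-2\gamma,\qquad y=\beta+\alpha .
$$

The real forms of discriminant $1$ whose geodesics meet a fixed disc form a bounded set. Hence $a,b,c\ll\sqrt R\ll N^{3/8}$. It follows that $x,y\sim\sqrt{N/3}$ and $l,h\sim2\sqrt{N/3}$, so Lemma 7(b) applies. We have
$$
l+h-x=\frac{3Z+(2a-3b+6c)}{2\nu},\qquad l+h-y=\frac{3Z-(2a-3b+6c)}{2\nu}.
$$
Since $|\rho|^2=1/3$, formula (2) gives $|2a-3b+6c|\le\sqrt{3R}\,\sinh\eta$. This proves the lemma. ∎

## 4. Elimination of small divisors

We return to the notation of §3.1. We choose a progression in which no small divisor $x$ can satisfy (5).

**Lemma 9.** *There is an integer $H\ge3$, depending only on $J$, with the following property. For every sufficiently large $P$ there are a modulus $W$, whose prime factors are exactly the primes $p\le P$, and a residue $m_1$, such that the conditions $m\equiv m_1\pmod W$ and $W\mid N$ imply, for all $|a|,|b|\le C$:*

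(a) *$p\nmid4m+b$ for $H<p\le P$;*

(b) *$M_{a,b}=g_{a,b}M'_{a,b}$, where $1\le g_{a,b}\le H$ and $(M'_{a,b},W)=1$;*

(c) *condition (5) fails for every $x$ with $0<|x|\le H$.*

*Proof.* Choose distinct primes $p_c>2C$ for $|c|\le C$, and an integer $m_0>C$ with $4m_0\equiv c\pmod{p_c}$ for these $c$. Put
$$
g_{a,b}=(4m_0+a)(4m_0+b),\qquad H=(4m_0+C)^2 .
$$
The primes chosen so far divide the positive numbers $4m_0-c$, so they are at most $H$. For $C<|c|\le C+H$ choose further distinct primes $p_c>H+2C$. Let $P$ exceed all of them, and put
$$
W=(H!)^2\prod_{H<p\le P}p .
$$
Define $m_1$ by the following congruences:

- $m_1\equiv m_0\pmod{(H!)^2}$;
- $4m_1\equiv c\pmod{p_c}$ for $C<|c|\le C+H$;
- $m_1\equiv m_0\pmod p$ for all other primes $H<p\le P$.

(a) Modulo a prime $H<p\le P$, the number $4m+b$ is congruent to $c+b$ if $p=p_c$, and to $4m_0+b$ otherwise. Each of these is nonzero and smaller than $p$ in absolute value.

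(b) By (4), $M_{a,b}\equiv(4m+a)(4m+b)\pmod W$. Hence $M_{a,b}\equiv g_{a,b}\pmod{(H!)^2}$. Since $g_{a,b}\mid H!$, the quotient $M_{a,b}/g_{a,b}$ is an integer congruent to $1$ modulo $H!$. By (a) it has no prime factor in $(H,P]$.

(c) Put $c=x-b$, so that $|c|\le C+H$. The odd prime $p_c$ divides $W$ and hence $N$, and $4m+b\equiv x\pmod{p_c}$. If $|c|\le C$, then $|x|\le2C<p_c$. Otherwise $|x|\le H<p_c$. In both cases $p_c\nmid x$. ∎

## 5. Counting large divisors

Let $\theta$ be the constant of Lemma 2 for our $\kappa$. Take $P>\max(2\kappa,8C+2)$ large enough for Lemma 9, and let $T$ be large in terms of $J$ and $P$. Fix an integer $B$ with
$$
0\le B\le T/2,\qquad B\equiv8m_1^2+m_1\pmod W. \tag{8}
$$
Then the number $N$ in (3) is divisible by $W$ for every $m\equiv m_1\pmod W$.

Let $\mathcal M$ be the set of $m\in(T,2T]$ with $m\equiv m_1\pmod W$ for which none of the $\kappa$ numbers $M_{a,b}$ has a prime factor in $(P,T^\theta)$.

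**Lemma 10.** *Uniformly in $B$,*
$$
|\mathcal M|\gg_{J,P}\frac T{(\log T)^\kappa},\qquad
\#\{m\in\mathcal M:\ d(N)\le k(N)+J\}\ll_J\frac{|\mathcal M|}{\log P}.
$$
*The second implied constant does not depend on $P$.*

*Proof.* By (4), each $M_{a,b}$ is a linear function of $m$ whose leading coefficient has no prime factor $p>P$. So for $p>P$ the product of these functions has $\omega(p)\le\kappa<p/2$ roots modulo $p$. Put
$$
V=\prod_{P<p<T^\theta}\Big(1-\frac{\omega(p)}p\Big)\gg_J(\log T)^{-\kappa}.
$$
Lemma 2 gives
$$
|\mathcal M|\ge\frac{TV}{3W}, \tag{9}
$$
which proves the first claim.

Now let $m\in\mathcal M$ and $d(N)\le k(N)+J$. Take $a,b,x$ from Lemma 6. By Lemma 9(b) we can write
$$
x=\delta e,\qquad 0<|\delta|\le H,\qquad e>0,\qquad e\mid M'_{a,b}.
$$
By Lemma 9(c), $e>1$. All prime factors of $M'_{a,b}$ are at least $T^\theta$. Together with (5) and Lemma 9(a), this shows that $e$ lies in the set $\mathcal E_{\delta,b}$ defined by
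$$
T^\theta\le e\le T^{3/5},\qquad p\nmid e\ \ \text{for } p<T^\theta,\qquad
\delta e\not\equiv4m_1+b\ (\mathrm{mod}\ p)\ \ \text{for } H<p\le P .
$$
This set does not depend on $m$, so we may sum over $m$ first.

1. *Summation over $m$.* Fix $a$, $b$ and $e\in\mathcal E_{\delta,b}$. The conditions $m\equiv m_1\pmod W$ and $e\mid M_{a,b}$ define one class modulo $We$. It has $T/(We)+O(1)\ge T^{1/3}$ members in $(T,2T]$, and no prime in $(P,T^\theta)$ divides $We$. By Lemma 2 and (9),
$$
\#\{m\in\mathcal M:\ e\mid M_{a,b}\}\le\frac{3TV}{We}\le\frac{9|\mathcal M|}e .
$$

2. *Summation over $e$.* Let $Y\ge T^\theta/2$ be a power of two. The elements of $\mathcal E_{\delta,b}$ avoid the class $0$ modulo each $p<T^{\theta^2}$. For $H<p\le P$ they also avoid a second class, which is nonzero by Lemma 9(a). By Lemma 2 and Mertens' formula,
$$
|\mathcal E_{\delta,b}\cap(Y,2Y]|\le2Y\prod_{p<T^{\theta^2}}\Big(1-\frac1p\Big)\prod_{H<p\le P}\frac{p-2}{p-1}
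\ll\frac{Y\log H}{\theta^2\log T\,\log P}.
$$
There are $O(\log T)$ relevant values of $Y$. Hence $\sum_{e\in\mathcal E_{\delta,b}}1/e\ll_J1/\log P$.

It remains to sum over the $2H\kappa$ triples $(a,b,\delta)$, whose number depends only on $J$. ∎

## 6. Evaluation of sums over geodesics

Let $u_j$ be an orthonormal basis of Maass cusp forms for $\Gamma_0(q)$, with spectral parameters $t_j$. We choose each $u_j$ in the span of the functions $\phi(ez)$, $e\mid q/q'$, for a single newform $\phi$ of some level $q'\mid q$. Let $E_{\mathfrak a}$ be the Eisenstein series at the $\tau(q)$ cusps.

**Lemma 11.** *For $T\ge1$,*
$$
\sum_{|t_j|\le T}|\mathcal W_q(u_j)|^2+\sum_{\mathfrak a}\int_{-T}^T|\mathcal W_q(E_{\mathfrak a}(\cdot,\tfrac12+it))|^2dt
\ll\Delta^{5/6}\,T\,(q\Delta T)^\varepsilon .
$$

*Proof.* We treat the two terms separately.

1. *Cusp forms.* The Gram matrix of the functions $\phi(ez)$ on $\Gamma_0(q)\backslash\mathbb H$ is
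$$
\psi(q/q')\bigotimes_{p\mid q/q'}\begin{pmatrix}1&\xi_p\\ \xi_p&1\end{pmatrix},\qquad \xi_p=\frac{\lambda_\phi(p)\sqrt p}{p+1}
$$
(see [BM, §5]). By Lemma 5(c), $|\xi_p|<0.95$. So the least eigenvalue of this matrix is $\gg q^{-\varepsilon}q/q'$, and $u_j$ is a combination of the $\phi(ez)$ with coefficients $\ll q^\varepsilon(q'/q)^{1/2}$. Lemmas 3(b), 4 and 5(c) now give
$$
|\mathcal W_q(u_j)|^2\ll(qT)^\varepsilon\,\frac{\Delta^{1/2}}{q(1+|t_\phi|)}\,|L(\tfrac12,\phi)L(\tfrac12,\phi\otimes\chi)| .
$$
For $U\ge1$, Hölder's inequality with exponents $6,2,3$ and Lemma 5(a),(b) yield
$$
\sum_{\substack{\phi\text{ of level }q'\\ |t_\phi|\le U}}|L(\tfrac12,\phi)L(\tfrac12,\phi\otimes\chi)|\ll(q'U^2)^{1+\varepsilon}\Delta^{1/3+\varepsilon}.
$$
Each $\phi$ gives at most $\tau(q)$ functions $u_j$. Summing over $q'\mid q$ and over dyadic ranges of $1+|t_\phi|$, we obtain the required bound.

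2. *Eisenstein series.* On the line $\operatorname{Re}s=\frac12$, the series $E_{\mathfrak a}(z,s)$ is a combination of the $E(ez,s)$, $e\mid q$, with coefficients $\ll q^{-1/2+\varepsilon}$ (see [CI, §3]). Apply Lemmas 3(b), 4 and 5(d), together with the classical bounds $\zeta(\frac12+it)\ll(1+|t|)^{1/6+\varepsilon}$ and $1/\zeta(1+2it)\ll(1+|t|)^\varepsilon$. The second term is then $\ll\Delta^{5/6}T^{2/3}(q\Delta T)^\varepsilon$. ∎

For $0<\eta\le1$ let $k_\eta(z,w)\ge0$ be the kernel constructed in the Appendix. It vanishes when $\operatorname{dist}(z,w)>\eta$, and its integral over $z\in\mathbb H$ is $v_\eta\asymp\eta^2$. For $f\ge1$ let $\mathcal H_f$ be the set of the $\sigma(f)$ matrices
$$
g=\begin{pmatrix}f_1&f_3\\0&f_2\end{pmatrix},\qquad f_1f_2=f,\quad0\le f_3<f_2 .
$$
Put
$$
\Sigma_q=\sum_{g\in\mathcal H_f}\ \sum_{Q\in\mathcal Q_q}\ \int_{S_Q}k_\eta(z,g\rho)\,ds. \tag{10}
$$

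**Lemma 12.** *Let $(f,q)=1$ and $R=f^2\Delta$. Then*
$$
\Sigma_q=\frac{3\,\sigma(f)\,\mathcal L\,v_\eta}{\pi\,\psi(q)}+O\big(\eta^{1/2}R^{5/12}(qR/\eta)^\varepsilon\big).
$$

*Proof.* Let $K(z,w)=\sum_{\gamma\in\Gamma_0(q)/\pm1}k_\eta(\gamma z,w)$. By unfolding, $\Sigma_q=\sum_g\mathcal W_q(K(\cdot,g\rho))$. We insert the spectral expansion of $K$ (see [I2, Chapter 7]). The surface has area $\pi\psi(q)/3$, so the constant function gives the main term.

The sum over $g$ is a Hecke operator:
$$
\sum_{g\in\mathcal H_f}u_j(g\rho)=f^{1/2}\lambda_j(f)\,u_j(\rho).
$$
By Lemma 5(c), $f^{1/2}\lambda_j(f)\ll f^{39/64+\varepsilon}\ll f^{5/6}$. The same holds for $E_{\mathfrak a}$, whose eigenvalue is at most $\tau(f)$ in absolute value.

Let $h_\eta$ be the Selberg transform of $k_\eta$. The cusp forms contribute
$$
\ll f^{5/6}\sum_j|h_\eta(t_j)|\,|\mathcal W_q(u_j)|\,|u_j(\rho)|,
$$
and the Eisenstein series contribute the corresponding integral. Split the spectrum into dyadic ranges and apply the Cauchy–Schwarz inequality with Lemmas 11 and 13. The total is
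$$
\ll f^{5/6}\Delta^{5/12}\sum_{T=1,2,4,\dots}\min(\eta^2,T^{-2})\,T^{3/2}(q\Delta T)^\varepsilon
\ll\eta^{1/2}R^{5/12}(qR/\eta)^\varepsilon .\qquad∎
$$

## 7. Proofs of the main results

**Proof of Theorem 2.** Fix $P=P(J)$ so large that, in Lemma 10, at most half of the elements of $\mathcal M$ satisfy $d(N)\le k(N)+J$. This also fixes $W$.

Take $T=\sqrt{X/34}$, so that $N\le X$ whenever $m\le2T$. There are $\gg_JT$ values of $B$ satisfying (8). Each of them gives $\gg_JT(\log T)^{-\kappa}$ values of $m$ with $d(N)>k(N)+J$. The resulting numbers $N$ are distinct, and the theorem follows. ∎

**Proof of Theorem 3.** The lower bound is contained in Theorem 1. Let $N$ be large, let $\varepsilon$ be small, and define $\nu$ and $n$ by (7).

The number $Z^2-4n$ is a square for at most $\tau(4n)$ positive values of $Z$. By Lemma 1 we can therefore choose $Z$ such that $R=Z^2-4n$ is not a square and
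$$
(Z,2n)=1,\qquad 2\sqrt n+1\le Z\le2\sqrt n+N^\varepsilon .
$$
Then $N^{1/2}\ll R\ll N^{1/2+\varepsilon}$, $R\equiv1\pmod4$ and $(R,2n)=1$. Write $R=f^2\Delta$, where $\Delta>1$ is an odd fundamental discriminant. Choose $r$ with $fr\equiv Z\pmod{2n}$. Then $r^2\equiv\Delta\pmod{4n}$, so §6 applies to every squarefree $q\mid n$.

For $Q=[a,b,c]\in\mathcal Q_1$ and $g\in\mathcal H_f$ put
$$
Q'(X,Y)=Q(f_1X+f_3Y,\,f_2Y)=[a',b',c'],\qquad a'=af_1^2,\quad b'=bf+2af_1f_3 .
$$
This form has discriminant $R$, and $S_{Q'}=g^{-1}S_Q$. Let $\delta(Q,g)=\gcd(a',(Z-b')/2)$. The identity
$$
n=\frac{Z-b'}2\cdot\frac{Z+b'}2+a'c'
$$
shows that $\delta(Q,g)\mid n$. Since $(f,2n)=1$, a divisor $q$ of $n$ divides $\delta(Q,g)$ if and only if $q\mid a$ and $b\equiv r\pmod{2q}$. Möbius inversion now gives
$$
\Sigma:=\sum_{\substack{g\in\mathcal H_f,\ Q\in\mathcal Q_1\\ \delta(Q,g)=\nu}}\int_{S_Q}k_\eta(z,g\rho)\,ds
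=\sum_{\ell\mid n/\nu}\mu(\ell)\,\Sigma_{\nu\ell}.
$$
All levels that occur here are squarefree, because $(\nu,n/\nu)=1$.

Put $\eta=R^{-1/18}N^{2\varepsilon}\le1$. There are at most $\tau(n)$ terms, so Lemma 12 yields
$$
\Sigma=\frac{3\,\sigma(f)\,\mathcal L\,v_\eta}{\pi\,\psi(\nu)}\prod_{p\mid n/\nu}\frac p{p+1}+O\big(\eta^{1/2}R^{5/12}N^\varepsilon\big).
$$
By Lemma 3(a) the main term is $\gg\eta^2R^{1/2}N^{-\varepsilon}$. Its ratio to the error term is $\gg\eta^{3/2}R^{1/12}N^{-2\varepsilon}=N^\varepsilon$. Hence $\Sigma>0$, and some form $Q'$ satisfies the hypotheses of Lemma 8. Since $3\sqrt n/\nu=\sqrt{3N}$, we conclude that
$$
\vec d(N)\le\sqrt{3N}+O\big(N^\varepsilon+R^{4/9}N^{2\varepsilon}\big)=\sqrt{3N}+O\big(N^{2/9+3\varepsilon}\big).\qquad∎
$$

**Proof of Theorem 4.** Write $F(u,v)=u^2-uv+v^2$. A prime $p\equiv2\pmod3$ divides any nonzero value of $F$ to an even power. For a large integer $k$ put
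$$
K=27k^2+2,\qquad U=\prod_{\substack{p\le K\\ p\equiv2\,(3)}}p^{\,1+\lfloor\log K/\log p\rfloor}.
$$
Then $U>K$ and $\log U\ll k^2$. Choose $N$ with
$$
U^2\le3N<U^2+3U,\qquad 9N\equiv-2\pmod U .
$$

Suppose that $D=\vec d(N)+2\le\sqrt{3N}+k$. Take $l,h,x,y$ from Lemma 7(a). By symmetry we may assume $x\le y$. Put $u=l-2x$, $v=h-2x$ and $w=y-x\ge0$. Then $D=3x+u+v$, and direct expansion gives
$$
D^2-3N=F(u,v)+3xw,\qquad F(D,w)-3N=F(u-w,v-w). \tag{11}
$$

Both terms on the right of the first identity are nonnegative, and their sum is at most $(2+o(1))kU$ as $k\to\infty$. Hence $u,v=o(U)$, so $3x\sim U$ and $w\le3k$. Also $D=U+i$ with $0\le i\le3k$. The second identity now gives
$$
3F(u-w,v-w)\equiv3F(i,w)+2\pmod U .
$$

The right side lies between $2$ and $K$ and is congruent to $2$ modulo $3$. So some prime $p\equiv2\pmod3$ divides it to an odd power, and $U$ contains a higher power of $p$. Then $p$ divides the left side to the same odd power, which is impossible. Thus $\vec d(N)>\sqrt{3N}+k-2$, and $k\gg(\log N)^{1/2}$. ∎

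## 8. Appendix

Fix a smooth function $\Phi\ge0$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes beyond $1/4$. For $0<\eta\le1$ put
$$
k_\eta(z,w)=\Phi\Big(\eta^{-2}\sinh^2\tfrac12\operatorname{dist}(z,w)\Big),\qquad
h_\eta(t)=\int_{\mathbb H}k_\eta(z,i)\,y^{1/2+it}\,\frac{dx\,dy}{y^2}.
$$
The next lemma is standard. We include the proof because the constants must not depend on the level.

**Lemma 13.** *The following estimates hold with constants independent of $q$ and $\eta$.*

(a) $h_\eta(t)\ll\min\big(\eta^2,(1+|t|)^{-2}\big)$ *for* $|\operatorname{Im}t|\le\frac12$.

(b) *For $T\ge1$,*
$$
\sum_{|t_j|\le T}|u_j(\rho)|^2+\sum_{\mathfrak a}\int_{-T}^T|E_{\mathfrak a}(\rho,\tfrac12+it)|^2dt\ll T^2 .
$$

*Proof.* (a) The support of $k_\eta(\cdot,i)$ has area $O(\eta^2)$, and $|\log y|\le\eta$ on it. This gives $h_\eta(t)\ll\eta^2$. The Laplacian of $k_\eta(\cdot,i)$ is $O(\eta^{-2})$, so integration by parts gives $(\frac14+t^2)h_\eta(t)\ll1$.

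(b) Take $\eta=1/(10T)$. For $|t|\le T$ we have $|y^{1/2+it}-1|\le\frac12$ on the support, and so $|h_\eta(t)|\gg\eta^2$. Let $K$ be the automorphic kernel from the proof of Lemma 12. By Bessel's inequality the left side of (b) is $\ll\eta^{-4}\|K(\cdot,\rho)\|_2^2$. Moreover,
$$
\|K(\cdot,\rho)\|_2^2=\sum_{\gamma\in\Gamma_0(q)/\pm1}\int_{\mathbb H}k_\eta(z,\rho)\,k_\eta(z,\gamma\rho)\,\frac{dx\,dy}{y^2}\ll\eta^2,
$$
because only $O(1)$ elements of $SL_2(\mathbb Z)$ move $\rho$ by a distance at most $2\eta$. ∎
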